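\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bz}{\bar\zeta}
\newcommand{\ka}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Spec}{\mathrm{Spec}}

\begin{document}

\title{The Spectrum of Quantum Densities of Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $N$th \textit{quantum density} of a link $K$ is $2\pi\log|\ka{K}_N|/(N\,c(K))$, where $\ka{K}_N$ is the Kashaev invariant and $c(K)$ is the crossing number. Champanerkar, Kofman, and Purcell conjectured that the limit points of these numbers form the interval $[0,v_8]$, where $v_8$ is the volume of the regular ideal octahedron. We prove that the non-negative limit points form exactly this interval, and that, contrary to the conjecture, negative limit points also exist. To do so, we show that every quantum density is less than $v_8$, and we prove Kashaev's volume conjecture for a family of hyperbolic links whose volume densities are dense in $[0,v_8]$.
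\end{abstract}

\maketitle

\section{Introduction}

One of the main problems of quantum topology is to recover the geometry of a link complement from the growth of its quantum invariants. Kashaev \cite{Kashaev95} defined a link invariant $\ka{K}_N\in\C$ for each integer $N\geq 2$. His \textit{volume conjecture} \cite{Kashaev97} predicts that $\frac{2\pi}{N}\log|\ka{K}_N|$ tends to the hyperbolic volume $\vol(K)$ whenever $K$ is hyperbolic. This paper compares $\ka{K}_N$ with the crossing number $c(K)$, using a ratio introduced by Champanerkar, Kofman, and Purcell \cite{qdensity}.

\begin{definition}
Let $N\geq2$, and let $K$ be a link with $c(K)>0$ and $\ka{K}_N\neq0$. The $N$th \textit{quantum density} of $K$ is
$$d_N(K):=\frac{2\pi\log|\ka{K}_N|}{N\,c(K)}.$$
Let $\mathcal{C}_q\subseteq\R$ be the set of these numbers, over all $K$ and all $N$. Its set of limit points, $\Spec_q$, is the \textit{spectrum of quantum densities}.
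\end{definition}

The spectra $\Spec_{\vol}$ and $\Spec_{\det}$ are obtained in the same way from the volume density $\vol(K)/c(K)$ and the determinant density $2\pi\log\det(K)/c(K)$. The closing conjecture of \cite{qdensity} is that all three spectra equal $[0,v_8]$, where $v_8\approx3.66386$ is the volume of the regular ideal octahedron. Burton \cite{Burton} proved that $\Spec_{\vol}=[0,v_8]\subseteq\Spec_{\det}$. Since $|\ka{K}_2|=\det(K)$, his theorem gives $[0,v_8/2]\subseteq\Spec_q$. It was noted in \cite{qdensity} that $\Spec_{\vol}\subseteq\Spec_q$ would follow from the volume conjecture. In the other direction, Garoufalidis and L\^e \cite{GL} showed that $\limsup_{N\to\infty}d_N(K)\leq v_8$ for each fixed knot $K$. This does not bound $\Spec_q$, because the link may vary while $N$ stays fixed.

Our purpose is to settle the conjecture for $\Spec_q$. We first remove the limit from the bound of Garoufalidis and L\^e. The following is proved as Theorem \ref{thm:upper}.

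\begin{theorem}\label{thm:IntroUpper}
If $N\geq2$ and $K$ is a link with $c(K)>0$, then $|\ka{K}_N|<\exp\big(N\,c(K)\,v_8/2\pi\big)$.
\end{theorem}

Lower bounds require control of the cancellation in the sum defining $\ka{K}_N$. Hyperbolic links for which the volume conjecture is known include the figure-eight knot and the Borromean rings (see \cite{GL}), twisted Whitehead links \cite{Zheng}, Whitehead chains with one belt \cite{Veen}, and knots treated by the method of Ohtsuki \cite{Ohtsuki}, among them families of twist knots \cite{ChenZhu}. We know of no earlier examples whose volume densities approach $v_8$. The next result combines Lemma \ref{lem:volume} with Theorems \ref{thm:VC} and \ref{thm:dense}.

\begin{theorem}\label{thm:IntroVC}
For integers $m\geq2$, $a\geq0$, and $b\geq1$, the link $L_{m,a,b}$ of Definition \ref{def:L} is hyperbolic, has volume $2b(m-1)v_8$, and satisfies the volume conjecture. The volume densities of these links are dense in $[0,v_8]$.
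\end{theorem}

The construction rests on the idea of \cite{Burton}. There, tangles of nearly maximal and nearly minimal density are placed in a cycle, in a prescribed ratio, and a belt around the cycle makes their volumes add. We use braids on many strands as the tangles, and we keep the belt as a component of the link. The belt then has a second effect: it turns the Kashaev invariant into an ordinary trace, whose growth we can determine.

Our description of the spectrum is as follows. It appears again as Theorem \ref{thm:spectrum}.

\begin{theorem}\label{thm:IntroSpectrum}
We have $\Spec_q\cap[0,\infty)=[0,v_8]$. The full spectrum $\Spec_q$ is a closed interval which contains $0$ in its interior.
\end{theorem}

Thus the conjectured equality $\Spec_q=[0,v_8]$ is correct on the non-negative axis, and fails because a nonzero Kashaev invariant can have modulus less than $1$. We do not determine the left endpoint of $\Spec_q$, or whether it is finite. Together with \cite{Burton}, the theorem gives:

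\begin{corollary}
$\Spec_{\vol}\cap\Spec_{\det}\cap\Spec_q=[0,v_8]$.
\end{corollary}

\section{Background}

\subsection{The Kashaev State Sum}
Fix $N\geq2$, and put $\zeta=e^{2\pi i/N}$ and $\zeta^{1/2}=e^{\pi i/N}$. Write $(Q)_z=\prod_{j=1}^z(1-Q^j)$, and let $\res(x)\in\{0,\dots,N-1\}$ be the residue of $x$ modulo $N$. For $0\leq z\leq N-1$ set
$$f(z)=|(\zeta)_z|=\prod_{j=1}^z2\sin\frac{\pi j}{N}.$$
Since $(\zeta)_{N-1}=N$, we have
\begin{equation}\label{eqn:reflect}
(\zeta)_z(\bz)_{N-1-z}=N=f(z)f(N-1-z).
\end{equation}

Cut an oriented diagram of $K$ at one point and draw it as a $(1,1)$-tangle, with its ends and all its crossings directed downward. The crossings and local extrema divide the tangle into arcs. A \textit{state} labels each arc by an element of $\Z/N$. Suppose that a crossing has labels $x,y$ above and $x',y'$ below, each pair read from left to right. Its top, right, bottom, and left \textit{corner numbers} are
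\begin{align*}
z_1&=\res(x-y), & z_2&=\res(y-y'),\\
z_3&=\res(y'-x'-1), & z_4&=\res(x'-x).
\end{align*}
The weight of the crossing is $0$ unless $z_1+z_2+z_3+z_4=N-1$. In that case the two types of crossing have weights
\begin{equation}\label{eqn:R}
R=\frac{N\zeta^{-1/2-z_4}}{(\zeta)_{z_1}(\bz)_{z_2}(\zeta)_{z_3}(\bz)_{z_4}},
\qquad
\overline{R}=\frac{N\zeta^{1/2+z_2}}{(\bz)_{z_1}(\zeta)_{z_2}(\bz)_{z_3}(\zeta)_{z_4}}.
\end{equation}
Now consider an extremum with label $x$ on its left and $y$ on its right. If it is traversed leftward, its weight is $\delta_{x,y}$. If it is traversed rightward, its weight is $\zeta^{-1/2}\delta_{x,y-1}$ at a maximum and $\zeta^{1/2}\delta_{x,y+1}$ at a minimum. The weight of a state is the product of all these weights.

The following is due to Kashaev \cite{Kashaev95} and H. and J. Murakami \cite{MM}. We have written the weights as in \cite{Ohtsuki} and \cite{Yokota}.

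\begin{theorem}\label{thm:statesum}
The matrices $R$ and $\overline R$ are mutually inverse. Assigning $R$ to each generator $\sigma_i$ defines a representation $\rho$ of the braid group $B_p$ on $(\C^N)^{\otimes p}$. The total weight of the states of a $(1,1)$-tangle diagram of $K$ with end labels $x$ and $x'$ is $\ka{K}_N\,\delta_{x,x'}$.
\end{theorem}

Rows of matrices are indexed by upper labels. We only use $|\ka{K}_N|$, so conventions about mirror images play no role. Both weights in (\ref{eqn:R}) have modulus
\begin{equation}\label{eqn:modulus}
w(z_1,z_2,z_3,z_4)=\frac{N}{f(z_1)f(z_2)f(z_3)f(z_4)}.
\end{equation}

\subsection{Colored Jones Polynomials}
Let $J_r(K;q)$ be the Jones polynomial colored by the $r$-dimensional representation, normalized to be $1$ on the unknot. Put $[r]=(q^{r/2}-q^{-r/2})/(q^{1/2}-q^{-1/2})$. The three parts of the next theorem come from \cite{MM}, the satellite formulas of \cite{MS}, and \cite{Habiro}, respectively.

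\begin{theorem}\label{thm:Jones}\hfill
\begin{enumerate}
\item We have $|\ka{K}_N|=|J_N(K;\zeta)|$. This number is multiplicative under connected sum and vanishes on split links.
\item Let $C$ be the $(2,2n)$-cable of a knot $K$. Up to sign and a power of $q^{1/4}$,
$$J_N(C;q)=\sum_{k=0}^{N-1}q^{nk(k+1)}\frac{[2k+1]}{[N]}J_{2k+1}(K;q).$$
If a meridian of the companion solid torus is added to $C$ as a third component, the formula holds with $[2k+1]$ replaced by $[N(2k+1)]$.
\item For each knot $K$ there are $C_k\in\Z[q^{\pm1}]$ such that, for all $r\geq1$,
$$J_r(K;q)=\sum_{k\geq0}C_k\prod_{j=1}^k(q^r+q^{-r}-q^j-q^{-j}).$$
\end{enumerate}
\end{theorem}

\subsection{Products of Sines}
Let $\Lambda(\theta)=-\int_0^\theta\log|2\sin t|\,dt$ be the Lobachevsky function. Recall that $\Lambda(\pi-\theta)=-\Lambda(\theta)$, that $\Lambda''(\theta)=-\cot\theta$, and that $v_8=8\Lambda(\pi/4)$. For an integer $1\leq u\leq N$, define
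$$G(u)=\prod_{r=0}^{N-u-1}2\sin\frac{\pi y_r}{N},\qquad y_r=\frac{u+1}{2}+r.$$

\begin{lemma}\label{lem:sines}
We have $\displaystyle 0\leq\log G(u)-\frac{2N}{\pi}\Lambda\Big(\frac{\pi u}{2N}\Big)\leq\frac1{6u}$.
\end{lemma}
\begin{proof}
The middle expression is the error in the midpoint rule, with unit steps, for the integral of $\log(2\sin(\pi y/N))$ over $[u/2,N-u/2]$. By the product formula for the sine, it equals
$$\sum_r\sum_{k\in\Z}\int_0^{1/2}-\log\Big(1-\frac{t^2}{(y_r+kN)^2}\Big)\,dt.$$
The term with $|y_r+kN|=y$ lies between $0$ and $1/(24(y^2-\frac14))$. Every such $y$ belongs to $\frac{u+1}2+\Z_{\geq0}$, and each value occurs at most twice. The resulting upper bound telescopes to $1/(6u)$.
\end{proof}

\begin{corollary}\label{cor:f}
For $0\leq z\leq N-1$ put $\theta=z/(N-1)$, and define $h_N(\theta)$ by
$$\frac1{f(z)}=N^{-1/2}\,h_N(\theta)\exp\Big(\frac{N-1}{\pi}\Lambda(\pi\theta)\Big).$$
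Then $h_N\leq N^{O(1)}$ uniformly. As $N\to\infty$, the functions $h_N$ converge to a positive continuous function, uniformly on compact subsets of $(0,1)$.
\end{corollary}
\begin{proof}
If $z\leq(N-1)/2$, then $G(2z+1)=f(N-1-z)/f(z)=N/f(z)^2$. By Lemma \ref{lem:sines}, and by (\ref{eqn:reflect}) for larger $z$,
$$\log\frac{\sqrt N}{f(z)}=\frac N\pi\Lambda\Big(\frac{\pi(z+\frac12)}{N}\Big)+O\Big(\frac1{\min(z+1,N-z)}\Big).$$
Here $(z+\frac12)/N=\theta+(\frac12-\theta)/N$. Both claims follow, since $\Lambda$ is smooth on $(0,\pi)$ and varies by $O(N^{-1}\log N)$ on any interval of length $\pi/N$.
\end{proof}

\section{An Upper Bound for Quantum Densities}

We prove Theorem \ref{thm:IntroUpper} in two steps. Lemma \ref{lem:norm} bounds the state sum by a product of operator norms, one for each crossing. Lemma \ref{lem:Theta} estimates these norms. The estimate must hold with no extra constant factor, since such a factor would be raised to the power $c(K)$.

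For $0\leq z\leq n\leq N-1$, define
$$B(n,z)=\frac{f(n)}{f(z)f(n-z)},\qquad S(n)=\sum_{z=0}^nB(n,z),$$
and define $\Theta_N>0$ by
$$\Theta_N^2=\sum_{n+n'=N-1}S(n)^2\sum_{z=0}^{n'}B(n',z)^2.$$

\begin{lemma}\label{lem:norm}
If $c(K)>0$, then $|\ka{K}_N|\leq\Theta_N^{c(K)}$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:Jones}(1) we may assume that $K$ is non-split. A minimal diagram is then connected and has no nugatory crossing, so its projection graph has no loop and no cut vertex. Choose an edge, with endpoints $v$ and $v'$. Such a plane graph has a bipolar orientation \cite{FMR}. That is, its vertices can be ordered, beginning with $v$ and ending with $v'$, so that every other vertex has both an earlier and a later neighbor. Moreover, the edges leading to earlier neighbors are consecutive around each vertex.

Cut the diagram on the chosen edge and replace every weight by its modulus. The extrema on an edge merely force the labels at its two ends to differ by a fixed amount. Regard each crossing as a matrix from the labels of its earlier edges to the labels of its later edges, where the cut end counts as earlier at $v$ and later at $v'$. The sum of the moduli of the weights of the states is then an entry of a product of these $c(K)$ matrices, each tensored with an identity, and of permutation matrices. So it is enough to show that each crossing matrix has operator norm at most $\Theta_N$.

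At a crossing, two corners lie between an earlier and a later edge. Let $z,z'$ be the numbers at the other two corners. Fixing $z$ and $z'$ leaves one free label on the earlier side and one on the later side, and so selects an $N\times N$ block of the matrix. These blocks partition the matrix. Each block is non-negative, and it is circulant because adding $1$ to all four labels preserves the weight. Its norm is therefore its row sum, which is the sum of (\ref{eqn:modulus}) over the two remaining corner numbers.

This sum is $0$ if $z+z'\geq N$. Otherwise put $n'=z+z'$ and $n=N-1-n'$. Since $N=f(n)f(n')$, the sum equals $S(n)B(n',z)$. The squared norm of a block matrix is at most the sum of the squared norms of its blocks, and this sum is $\Theta_N^2$.
\end{proof}

\begin{lemma}\label{lem:row}
For $0\leq n\leq N-1$ we have
$$S(n)=G(N-n)\qquad\text{and}\qquad\sum_{z=0}^nB(n,z)^2\leq\frac{S(n)^2}{\sqrt{3n+1}}.$$
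\end{lemma}
\begin{proof}
The $B(n,z)$ are the symmetric Gaussian binomial coefficients at $e^{\pi i/N}$. The $q$-binomial theorem gives
$$S(n)=\prod_{r=0}^{n-1}\big(1+e^{\pi i(n-1-2r)/N}\big)=\prod_{r=0}^{n-1}2\cos\frac{\pi(n-1-2r)}{2N}=G(N-n).$$
Put $p_z=B(n,z)/S(n)$ and $p'_z=2^{-n}\binom nz$. Both sequences are symmetric about $n/2$ and have sum $1$. If $z+1\leq n-z$, then
$$1\leq\frac{p_{z+1}}{p_z}=\frac{\sin(\pi(n-z)/N)}{\sin(\pi(z+1)/N)}\leq\frac{n-z}{z+1}=\frac{p'_{z+1}}{p'_z},$$
because $n+1\leq N$ and $(\sin t)/t$ decreases on $(0,\pi)$. Thus $p'_z+p_z$ and $p'_z/p_z$ are both non-decreasing toward the center. Hence there is a number $\lambda$ with $(p'_z-p_z)(p'_z+p_z-\lambda)\geq0$ for all $z$. Summing over $z$ gives
$$\sum_zp_z^2\leq\sum_z(p'_z)^2=4^{-n}\binom{2n}{n}\leq\frac1{\sqrt{3n+1}},$$
where the last inequality is a standard induction on $n$.
\end{proof}

\begin{lemma}\label{lem:Theta}
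For all $N\geq2$ we have $\Theta_N^2<e^{Nv_8/\pi}$.
\end{lemma}
\begin{proof}
Directly from the definition,
$$\Theta_2^2=6,\qquad\Theta_3^2=20,\qquad\Theta_4^2=48+8\sqrt2,\qquad\Theta_5^2=174.2\ldots$$
In each case $\Theta_N^2<3^N$, and $3<e^{v_8/\pi}$. So assume $N\geq6$.

Given $n+n'=N-1$, write
$$u=n+1=\tfrac{N+1}2+\delta,\qquad u'=n'+1=\tfrac{N+1}2-\delta,\qquad\theta_0=\tfrac{\pi(N+1)}{4N}.$$
The cotangent is convex on $(0,\pi/2]$, so
$$\Lambda(\theta_0+\tau)+\Lambda(\theta_0-\tau)\leq2\Lambda(\theta_0)-\tau^2\cot\theta_0$$
whenever $\theta_0\pm\tau\in(0,\pi/2]$. By concavity, $\Lambda(\theta_0)\leq\Lambda(\frac\pi4)-\frac{\pi}{4N}\log\sqrt2$. Taking $\tau=\pi\delta/2N$ and applying Lemmas \ref{lem:sines} and \ref{lem:row}, we get
\begin{equation}\label{eqn:SS}
S(n)^2S(n')^2\leq\frac12e^{Nv_8/\pi}\exp\Big(-\frac{\pi\cot\theta_0}{N}\delta^2+\frac1{3u}+\frac1{3u'}\Big).
\end{equation}
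Lemma \ref{lem:row} also gives $\Theta_N^2\leq\sum S(n)^2S(n')^2(3n'+1)^{-1/2}$. By symmetry we may replace the last factor by the average of $(3n+1)^{-1/2}$ and $(3n'+1)^{-1/2}$, which is at most their quadratic mean. With (\ref{eqn:SS}), this yields
\begin{equation}\label{eqn:ThetaSum}
\Theta_N^2\,e^{-Nv_8/\pi}\leq\frac12\sum_\delta\exp\Big(H(\delta^2)-\frac{\pi\cot\theta_0}{N}\delta^2\Big),
\end{equation}
where
$$H(t)=\frac{N+1}{3\big(\frac14(N+1)^2-t\big)}+\frac12\log\frac{3N-1}{2\big(\frac14(3N-1)^2-9t\big)}.$$
The function $H$ is convex on $[0,\frac14(N-1)^2]$, and its increase over this interval is
$$\frac{N+1}{3N}-\frac4{3(N+1)}+\frac12\log\frac{(3N-1)^2}{4(3N-2)}\leq\frac13+\frac12\log N.$$
The quantity $4N(\frac13+\frac12\log N)/(N-1)^2$ decreases for $N\geq6$ and is less than $1.2$ at $N=6$. Hence $H(\delta^2)\leq H(0)+1.2\,\delta^2/N$. Also $\pi\cot\theta_0\geq\pi\cot(7\pi/24)>2.4$. So the exponent in (\ref{eqn:ThetaSum}) is at most $H(0)-1.2\,\delta^2/N$.

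The numbers $\delta$ lie in a coset of $\Z$, and Poisson summation gives
$$\sum_\delta e^{-1.2\,\delta^2/N}\leq\sqrt{\frac{\pi N}{1.2}}\,\sum_{k\in\Z}e^{-\pi^2k^2N/1.2}\leq1.01\sqrt{\frac{\pi N}{1.2}}.$$
Therefore
$$\Theta_N^2\,e^{-Nv_8/\pi}\le\frac{1.01}2\exp\Big(\frac4{3(N+1)}\Big)\sqrt{\frac{2\pi N}{1.2\,(3N-1)}}.$$
The right side decreases with $N$ and is less than $0.84$ at $N=6$.
\end{proof}

We can now prove Theorem \ref{thm:IntroUpper}.

\begin{theorem}\label{thm:upper}
If $N\geq2$ and $K$ is a link with $c(K)>0$, then $|\ka{K}_N|<\exp\big(N\,c(K)\,v_8/2\pi\big)$.
\end{theorem}
\begin{proof}
Combine Lemmas \ref{lem:norm} and \ref{lem:Theta}.
\end{proof}

\section{Belted Braids Satisfying the Volume Conjecture}

This section is devoted to Theorem \ref{thm:IntroVC}. We use two braids. The first contributes almost $v_8$ of volume per crossing, and the second contributes crossings but no volume. Lemma \ref{lem:volume} computes the volume of the resulting links. Lemma \ref{lem:trace} expresses their Kashaev invariants as traces, and Lemma \ref{lem:twist} shows that the second braid only inserts a phase into this trace.

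\begin{definition}\label{def:L}
For a braid $\beta$, the \textit{belted closure} $L(\beta)$ is the union of the closure of $\beta$ with its braid axis. Let $m\geq2$, let $\epsilon_i=(-1)^{i+1}$, and put
$$W_m=(\sigma_1^{\epsilon_1}\sigma_2^{\epsilon_2}\cdots\sigma_m^{\epsilon_m})(\sigma_m^{\epsilon_m}\cdots\sigma_2^{\epsilon_2}\sigma_1^{\epsilon_1})\in B_{m+1}.$$
Let $\Delta^2\in B_{m+1}$ be the full twist. For $a\geq0$ and $b\geq1$, define $L_{m,a,b}=L(\Delta^{2a}W_m^b)$.
\end{definition}

The braid $W_m$ is pure. Its first strand, the \textit{weft}, passes alternately over and under the other $m$ strands, the \textit{warps}. It then returns, passing each warp on the opposite side.

\begin{lemma}\label{lem:volume}
The link $L_{m,a,b}$ is hyperbolic, with volume $2b(m-1)v_8$.
\end{lemma}
\begin{proof}
The complement of the axis is an open solid torus, and a full twist is induced by a homeomorphism of this solid torus. So the complement of $L_{m,a,b}$ does not depend on $a$. It is a $b$-fold cover of the complement of $L_{m,0,1}$, and we may assume $a=0$ and $b=1$.

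Write the solid torus as $(0,m+1)\times(-1,1)\times\R/2\Z$, with coordinates $(x,y,t)$. The warps are the circles $(x,y)=(i,0)$ for $1\leq i\leq m$. Up to isotopy and reflection, the weft has the following form. In the slice $t=0$ it runs along the broken line through the points $(i,\epsilon_i/2)$. It makes a half turn about the last warp, returns in the slice $t=1$ through the points $(i,-\epsilon_i/2)$, and makes a half turn about the first warp.

The annulus $x=i$ is divided in two by a warp, and each half meets the weft once. So it meets the link complement in two thrice-punctured spheres. Cut along all of these spheres. Each of the end pieces $x\leq1$ and $x\geq m$ is the product of a thrice-punctured sphere with an interval, where the interval coordinate is the angle about the warp.

The slices $t=0$ and $t=1$ cut the piece $i\leq x\leq i+1$ into two boxes, which are exchanged by $t\mapsto-t$. Each box is a combinatorial ideal octahedron. Its poles are the missing sides $y=\pm1$. Its other four ideal vertices are, in cyclic order, a warp, the weft arc at $t=0$, the other warp, and the weft arc at $t=1$. Each of the four remaining sides of the box is divided by one of these arcs into two ideal triangles. Every edge lies between a triangle with $t$ constant and a triangle with $x$ constant.

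Make each box a regular ideal octahedron. Its dihedral angles are right angles, so the piece $i\leq x\leq i+1$ becomes a hyperbolic manifold of volume $2v_8$, bounded by four totally geodesic thrice-punctured spheres. Every homeomorphism of thrice-punctured spheres is isotopic to an isometry. As in the belted sum construction of Adams \cite{Adams}, we may therefore collapse the two products and reglue the $m-1$ remaining pieces by isometries. Horospherical cross-sections of equal size in the octahedra match under these gluings, so the resulting structure is complete.
\end{proof}

\noindent\textit{Remark}: These pieces are the building blocks of the fundamental shadow links of Costantino and D. Thurston \cite{CT}. For such links, Belletti, Detcherry, Kalfagianni, and Yang \cite{BDKY} proved the volume conjecture for Turaev--Viro invariants. That conjecture concerns a different invariant from the one studied here.

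\begin{lemma}\label{lem:trace}
For every braid $\beta\in B_p$ we have $|\ka{L(\beta)}_N|=|\tr\rho(\beta)|$.
\end{lemma}
\begin{proof}
For $0\leq n\leq N-1$, the $q$-binomial theorem gives
$$\sum_{z+z'=n}\frac{\zeta^{-z'}}{(\zeta)_z(\bz)_{z'}}=\sum_{z+z'=n}\frac{(-1)^{z'}\zeta^{z'(z'-1)/2}}{(\zeta)_z(\zeta)_{z'}}=\delta_{n,0}.$$
Summing $R$ over the label $x$ amounts to summing over $(z_1,z_4)$ with $z_2,z_3$ fixed. Summing over $x'$ amounts to summing over $(z_3,z_4)$ with $z_1,z_2$ fixed. With (\ref{eqn:reflect}), we obtain
\begin{equation}\label{eqn:collapse}
\sum_xR^{x\,y}_{x'y'}=\zeta^{-1/2}\delta_{x',y},\qquad\sum_{x'}R^{x\,y}_{x'y'}=\zeta^{-1/2}\delta_{y',x+1}.
\end{equation}

Draw the axis as an open strand to the left of $\beta$. Let it encircle the other strands by means of the braid $\sigma_1\cdots\sigma_p\sigma_p\cdots\sigma_1\in B_{p+1}$, and close the other strands on the right. Sum the weights of all states, with both end labels free. By Theorem \ref{thm:statesum}, the result is $N\ka{L(\beta)}_N$.

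Now apply the first identity in (\ref{eqn:collapse}) to the first $p$ crossings on the axis, working down from the top. Apply the second to the last $p$ crossings, working up from the bottom. The middle arc of the axis is left with a free label, which contributes a factor $N$. The net effect on each other strand is to raise its label by $1$. The closing arc of that strand lowers it by $1$ again. So the sum is $N\tr\rho(\beta)$ times a power of $\zeta^{1/2}$.
\end{proof}

Next we put $\rho$ in block triangular form. This is a version for closed braids of Yokota's reduction of the state sum \cite{Yokota}. Given a row of labels $x_0,\dots,x_m$, define its \textit{gaps} and its \textit{level} by
$$g_i=\res(x_{i-1}-x_i)\quad(1\leq i\leq m),\qquad s=g_1+\dots+g_m.$$
At a crossing $\sigma_i^{\pm1}$ of nonzero weight we have $z_1=g_i$, and the gaps below the crossing are
\begin{equation}\label{eqn:gaps}
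\begin{gathered}
g'_i=N-1-z_3=g_i+z_2+z_4,\\
g'_{i-1}=\res(g_{i-1}-z_4),\qquad g'_{i+1}=\res(g_{i+1}-z_2).
\end{gathered}
\end{equation}
Indices outside $\{1,\dots,m\}$ are omitted here, and the other gaps do not change. So the level never decreases as we move downward. With the convention $g_0=g_{m+1}=0$, it is preserved exactly when $z_4\leq g_{i-1}$ and $z_2\leq g_{i+1}$. In that case $x_0$ is preserved as well. Hence the diagonal block $\rho_s$ at level $s$ is a representation of $B_{m+1}$, and $\tr\rho=\sum_s\tr\rho_s$.

The operators in the next proof are of the kind introduced by Lawrence \cite{Lawrence}. We compute the full twist directly, so as not to depend on a comparison of conventions.

\begin{lemma}\label{lem:twist}
The matrix $\rho_s(\Delta^2)$ is the scalar $\zeta^{-s(s+m)-m(m+1)/2}$.
\end{lemma}
\begin{proof}
Let $Q$ be an indeterminate. Put $E(X)=\sum_nX^n/(Q)_n$, and recall Euler's identity
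$$\frac1{E(X)}=\sum_n\frac{(-1)^nQ^{n(n-1)/2}}{(Q)_n}X^n.$$
Define an operator $A_i$ on $\mathbb{Q}(Q)[Y_1,\dots,Y_m]$ which is linear over the variables other than $Y_i$ and satisfies
\begin{equation}\label{eqn:A}
A_i\,E(tY_i)=\frac{E(QtY_{i-1})\,E(tY_{i+1})}{E(QtY_i)},\qquad Y_0=Y_{m+1}=0.
\end{equation}
Equivalently,
$$A_iY_i^n=\sum_{z_1+z_2+z_4=n}\frac{(-1)^{z_1}Q^{z_1(z_1+1)/2+z_4}\,(Q)_n}{(Q)_{z_1}(Q)_{z_2}(Q)_{z_4}}\,Y_{i-1}^{z_4}Y_i^{z_1}Y_{i+1}^{z_2}.$$
We restrict $A_i$ to homogeneous polynomials of degree $s$. Its matrix in the monomial basis has entries in $\Z[Q]$.

Identify a gap vector $g$ with the monomial $Y^g$, and set $Q=\bz$. By (\ref{eqn:reflect}), (\ref{eqn:R}), and (\ref{eqn:gaps}), the matrix $\zeta^{1/2}\rho_s(\sigma_i)$ consists of $N$ copies, one for each $x_0$, of the submatrix of $A_i$ in which all exponents are less than $N$. An entry of $A_i$ whose row index has all exponents less than $N$, but whose column index does not, is zero, because $(\bz)_n=0$ for $n\geq N$. So passing to this submatrix respects products. When $N>s$ the submatrix is the whole matrix. It follows that the $A_i$ satisfy the braid relations for infinitely many values of $Q$, and hence identically. It remains to show that $\Delta^2$ acts through the $A_i$ as $Q^{s(s+m)}$.

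We begin with the vector $Y_1^s$. Repeated use of (\ref{eqn:A}) gives
\begin{align*}
A_j\cdots A_1E(tY_1)&=E(tY_{j+1})/E(QtY_j),\\
A_j\cdots A_mE(tY_m)&=E(Q^{m+1-j}tY_{j-1})/E(Q^{m+1-j}tY_j).
\end{align*}
Take $j=m$ in the first line and $j=1$ in the second, and compare coefficients:
\begin{align*}
A_m\cdots A_1Y_1^s&=(-1)^sQ^{s(s+1)/2}Y_m^s,\\
A_1\cdots A_mY_m^s&=(-1)^sQ^{s(s-1)/2+ms}Y_1^s.
\end{align*}
Now $\Delta^2$ is the product of $\sigma_1\cdots\sigma_m\sigma_m\cdots\sigma_1$ with a word in $\sigma_2,\dots,\sigma_m$, and such a word fixes $Y_1^s$. So $Y_1^s$ lies in the $Q^{s(s+m)}$-eigenspace $M$ of $\Delta^2$. Since $\Delta^2$ is central, $M$ is invariant under every $A_i$.

Let $i<m$. We claim that, modulo $Y_{i-1}$, the vectors $A_i^kY_i^n$ with $k\geq0$ span all forms of degree $n$ in $Y_i$ and $Y_{i+1}$. Set $Y_{i-1}=0$, $Y_i=y$, and $Y_{i+1}=1$. Then $A_iy^r=\prod_{j=1}^r(1-Q^jy)$. To first order in $Q-1$, this says $A_i=J(1-(Q-1)T)$, where $J$ is the substitution $y\mapsto1-y$ and $T=(1-y)(\frac12y\partial^2+\partial)$. Hence $(A_i^2-1)/(Q-1)$ specializes at $Q=1$ to
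$$-(T+JTJ)=-y(1-y)\partial^2-(1-2y)\partial,$$
which sends $y^r$ to $r(r+1)y^r-r^2y^{r-1}$. An invariant subspace for this operator which contains $y^n$ contains $y^{n-1},\dots,1$ in turn. Spanning is the non-vanishing of a determinant, so the claim holds over $\mathbb{Q}(Q)$.

Suppose that $M$ contains all forms of degree $s$ in $Y_1,\dots,Y_i$. Let $F$ be a monomial of degree $s-n$ in $Y_1,\dots,Y_{i-1}$, and let $F'$ be a monomial of degree $n$ in $Y_i,Y_{i+1}$. Since $FY_i^n\in M$, the claim shows that $M$ contains $FF'$ plus a combination of monomials of the same kind with smaller $n$. By induction on $n$, it contains all forms of degree $s$ in $Y_1,\dots,Y_{i+1}$. Induction on $i$ shows that $M$ is the whole space.
\end{proof}

We can now evaluate the trace asymptotically. As in the work of Zheng \cite{Zheng} and van der Veen \cite{Veen}, the point is that the phase of the summand is stationary where its modulus is largest.

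\begin{theorem}\label{thm:VC}
Let $L=L_{m,a,b}$. There is a constant $C>0$, depending on $L$, such that as $N\to\infty$,
$$|\ka{L}_N|=(C+o(1))\,N^{3/2}\exp\Big(\frac{N\vol(L)}{2\pi}\Big).$$
In particular, $L$ satisfies the volume conjecture.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:trace} and \ref{lem:twist},
\begin{equation}\label{eqn:levels}
|\ka{L}_N|=\Big|\sum_s\zeta^{-as(s+m)}\tr\rho_s(W_m^b)\Big|.
\end{equation}

We first describe the states which contribute to these traces. The closed braid diagram of $W_m^b$ has $c=2bm$ crossings. Call a region \textit{inner}, and say that it lies in \textit{column} $i$, if it runs from one crossing $\sigma_i^{\epsilon_i}$ down to the next. There are $c$ inner regions. Consecutive occurrences of $\sigma_i^{\epsilon_i}$ enclose exactly two crossings of the adjacent columns, except at the turns of the weft, where they enclose none. So $2b(m-1)$ inner regions are squares and $2b$ are bigons. A crossing in column $1$ or $m$ has two corners in squares, one in a bigon, and one in a region that is not inner. Every other crossing has four corners in squares.

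Let $\mathcal K$ be the set of corners in inner regions. Let $P\subset\R_{\geq0}^{\mathcal K}$ be the polytope of vectors whose coordinates sum to $1$ at each crossing and in each inner region. Consider a state of constant level and nonzero weight. By (\ref{eqn:gaps}), its corner numbers outside $\mathcal K$ vanish. The gap across an inner region, at any height, is $N-1$ minus the sum of the corner numbers of that region above that height. At the bottom of the region, this gap equals the last corner number. So the vector $z$ of corner numbers lies in $(N-1)P$. Conversely, by the same rule, every integer point $z$ of $(N-1)P$ determines all the gaps. It therefore comes from exactly $N$ states, one for each value of $x_0$.

Define $\theta^*\in\R^{\mathcal K}$ to be $\frac14$ at the corners of squares and $\frac12$ at the corners of bigons. By the description of the crossings, $\theta^*$ lies in the relative interior of $P$. Let $V$ be the linear space parallel to $P$. The corners in $\mathcal K$ are the edges of a connected bipartite graph on the $c$ crossings and the $c$ inner regions, so
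\begin{equation}\label{eqn:dim}
\dim V=|\mathcal K|-2c+1.
\end{equation}
Placing $N-1$ at the top corner of every crossing gives an integer point of $(N-1)P$. Hence the integer points of $(N-1)\theta^*+V$ form a translate of the lattice $V\cap\Z^{\mathcal K}$, which spans $V$ and does not depend on $N$.

Next we find the modulus of the summand. Put $\theta=z/(N-1)$. By (\ref{eqn:modulus}) and Corollary \ref{cor:f}, the modulus is
\begin{equation}\label{eqn:size}
N^{c-|\mathcal K|/2}\,e^{(N-1)\Phi(\theta)}\prod_{\kappa\in\mathcal K}h_N(\theta_\kappa),
\qquad\Phi(\theta)=\frac1\pi\sum_{\kappa\in\mathcal K}\Lambda(\pi\theta_\kappa).
\end{equation}
The function $U(\alpha,\alpha')=\Lambda(\alpha)+\Lambda(\alpha')-\Lambda(\alpha+\alpha')$ has negative definite Hessian when $\alpha,\alpha'>0$ and $\alpha+\alpha'<\pi$. Indeed, the Hessian has negative diagonal entries and determinant $1$. Write $\alpha_\kappa=\pi\theta_\kappa$. On $P$, a crossing with three inner corners contributes $U(\alpha_1,\alpha_2)$ to $\pi\Phi$, and one with four contributes $U(\alpha_1,\alpha_2)+U(\alpha_3,\alpha_4)$. So $\Phi|_P$ has negative definite Hessian on the relative interior of $P$.

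The gradient of $\Phi$ at $\theta^*$ is constant on the corners of each inner region, and is therefore orthogonal to $V$. Thus $\theta^*$ is the unique maximum of $\Phi$ on $P$, and it is nondegenerate. By Lemma \ref{lem:volume},
\begin{equation}\label{eqn:max}
\Phi(\theta^*)=\frac{2b(m-1)\cdot4\Lambda(\pi/4)}{\pi}=\frac{\vol(L)}{2\pi}.
\end{equation}

We turn to the phase. Write $z=(N-1)\theta^*+\xi$ with $\xi\in V$. Since the signs $\epsilon_i$ alternate, (\ref{eqn:R}) shows that every corner $\kappa$ of a region in column $i$ contributes the factor
$$\frac1{(\zeta^{\epsilon_i})_{z_\kappa}}=\frac1{f(z_\kappa)}\exp\Big(\epsilon_i\,\pi\sqrt{-1}\Big(\frac{z_\kappa}2-\frac{z_\kappa(z_\kappa+1)}{2N}\Big)\Big).$$
Within one region, $\sum z_\kappa=N-1$. Moreover $\sum z_\kappa^2-\sum\xi_\kappa^2$ is independent of $\xi$, because $\theta^*$ is constant on the region and $\sum\xi_\kappa=0$. The numerators in (\ref{eqn:R}) contribute a power of $\zeta$ whose exponent is an affine function of $z$ with coefficients independent of $N$.

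It remains to consider the factor $\zeta^{-as(s+m)}$. Compute the level just above a copy of $W_m$. In each column, exactly half of the corners of the region met at this height lie above it. So $s=m(N-1)/2+\ell(\xi)$ for a fixed linear form $\ell$, and
$$s(s+m)=\ell(\xi)^2+mNs+(\text{a number independent of }\xi).$$
Since $s$ is an integer, $\zeta^{mNs}=1$. Altogether, up to a factor of modulus $1$ which does not depend on $\xi$, the phase of the summand is
\begin{equation}\label{eqn:phase}
\exp\big(\sqrt{-1}\,(\Psi(\xi)+\ell'(\xi))/N\big),
\end{equation}
where the real quadratic form $\Psi$ and the real linear form $\ell'$ do not depend on $N$.

Finally, let $-2\Omega$ be the Hessian form of $\Phi|_P$ at $\theta^*$, so that $\Omega$ is positive definite. Choose a neighborhood of $\theta^*$, with closure in the relative interior of $P$, on which $\Phi(\theta)\leq\Phi(\theta^*)-\frac12\Omega(\theta-\theta^*)$. There are polynomially many terms with $\theta$ outside this neighborhood, and each is exponentially smaller than $e^{N\Phi(\theta^*)}$. In the remaining terms, substitute $\xi=\sqrt N\eta$. Divide their sum by
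$$N\cdot N^{c-|\mathcal K|/2}\cdot N^{\dim V/2}\,e^{(N-1)\Phi(\theta^*)}$$
and by the constant phase. By (\ref{eqn:size}) and (\ref{eqn:phase}), what is left is a Riemann sum of mesh $O(N^{-1/2})$, dominated by a Gaussian. It converges to a positive multiple of
$$\int_Ve^{-\Omega(\eta)+\sqrt{-1}\,\Psi(\eta)}\,d\eta.$$
Diagonalizing $\Omega$ and $\Psi$ simultaneously expresses this integral as a product of one-dimensional Gaussian integrals, none of which is zero. By (\ref{eqn:dim}) the total power of $N$ is $3/2$, and (\ref{eqn:max}) completes the proof.
\end{proof}

\section{The Spectrum of Quantum Densities}

We now choose the proportions of the two braids, as is done for tangles in \cite{Burton}. Linking numbers take the place of adequacy in controlling the crossing number. This finishes the proof of Theorem \ref{thm:IntroVC} and accounts for the non-negative part of $\Spec_q$. Lemmas \ref{lem:dilute} and \ref{lem:small} then deal with the negative part.

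\begin{theorem}\label{thm:dense}
The volume densities of the links $L_{m,a,b}$ are dense in $[0,v_8]$.
\end{theorem}
\begin{proof}
Let $m$ be even. The axis has linking number $\pm1$ with each of the other $m+1$ components. Two warps have linking number of absolute value $a$, and the weft and the $i$th warp have linking number of absolute value $|a+\epsilon_ib|$. In any diagram, the number of crossings between two components is at least twice this absolute value. Since $|a+b|+|a-b|\geq2b$, this gives the first of the inequalities
$$am(m-1)+2bm\;\leq\;c(L_{m,a,b})-2(m+1)\;\leq\;am(m+1)+2bm.$$
The second comes from the closed braid diagram.

Fix $\lambda\geq0$, and take $a=\lfloor2\lambda m\rfloor$ and $b=m^2$. As $m\to\infty$, the crossing number is $(2+2\lambda+o(1))m^3$. By Lemma \ref{lem:volume}, the volume is $(2v_8+o(1))m^3$. So the volume densities tend to $v_8/(1+\lambda)$, and these limits fill $(0,v_8]$.
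\end{proof}

\begin{lemma}\label{lem:dilute}
If $x\in\mathcal C_q$ and $\lambda>1$, then $x/\lambda$ lies in the closure of $\mathcal C_q$.
\end{lemma}
\begin{proof}
Let $x=d_N(K)$, and let $T_n$ be the $(2,2n)$-torus link, where $n\geq1$ and $n\equiv1\pmod N$. Apply Theorem \ref{thm:Jones}(2) to the unknot. The denominator $[N]$ has a simple zero at $\zeta$, so l'H\^opital's rule gives $|\ka{T_n}_N|=|\alpha+\alpha'n|$ for constants $\alpha,\alpha'\in\C$. These are not both zero, since the Hopf link has $|\ka{T_1}_N|=N$ by Lemma \ref{lem:trace}. Hence $\ka{T_n}_N\neq0$ for large $n$, and $\log|\ka{T_n}_N|=O(\log n)$.

For any link $K'$ we have $c(K'\#T_n)=c(K')+2n$. Indeed, by its linking number, the component of $T_n$ not used in the sum takes part in at least $2n$ crossings of any diagram, and deleting it leaves a diagram of $K'$.

Let $K_t$ be a connected sum of $t$ copies of $K$, so that $c(K_t)\leq t\,c(K)$. Choose $n_t\equiv1\pmod N$ with $c(K_t)+2n_t=\lambda t\,c(K)+O(1)$. Then $n_t\to\infty$ and $n_t=O(t)$. By Theorem \ref{thm:Jones}(1),
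$$d_N(K_t\#T_{n_t})=\frac{2\pi t\log|\ka{K}_N|+O(\log t)}{N\big(\lambda t\,c(K)+O(1)\big)},$$
which tends to $x/\lambda$ as $t\to\infty$.
\end{proof}

\begin{lemma}\label{lem:small}
There is a link $L$ with $0<|\ka{L}_8|<1$.
\end{lemma}
\begin{proof}
Let $N=8$. Given a knot $K$, let $L$ be its $(2,4)$-cable together with a meridian of the companion solid torus. At $q=\zeta$, the Laurent polynomial $[8r]/[8]$ takes the value $r$ for odd $r$. Writing $J_r=J_r(K;\zeta)$, Theorem \ref{thm:Jones}(2) gives
$$|\ka{L}_8|=|J_1-3J_3-5J_5+7J_7+9J_9-11J_{11}-13J_{13}+15J_{15}|.$$
By Theorem \ref{thm:Jones}(3), $J_r$ depends only on $\pm r$ modulo $8$. So $J_7=J_9=J_{15}=J_1=1$ and $J_5=J_{11}=J_{13}=J_3$. Therefore
$$|\ka{L}_8|=32\,|1-J_3(K;\zeta)|.$$
The colored Jones polynomials of twist knots are known \cite{Masbaum}. Up to mirror image,
\begin{align*}
J_3(4_1;q)={}&q^6-q^5-q^4+2q^3-q^2-q+3\\
&-q^{-1}-q^{-2}+2q^{-3}-q^{-4}-q^{-5}+q^{-6},\\
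J_3(5_2;q)={}&q^2-q^3+3q^5-2q^6-q^7+4q^8-3q^9-q^{10}\\
&+3q^{11}-2q^{12}-q^{13}+2q^{14}-q^{15}-q^{16}+q^{17}.
\end{align*}
At $\zeta$ these take the values $5-2\sqrt2$ and $5-4\sqrt2$. Let $K$ be the connected sum of $13$ copies of $4_1$ and $24$ copies of $5_2$. Then
$$J_3(K;\zeta)=(5-2\sqrt2)^{13}(4\sqrt2-5)^{24}.$$
Since $\log(5-2\sqrt2)=0.77545\ldots$ and $\log(4\sqrt2-5)=-0.42029\ldots$, this number lies strictly between $0.99$ and $1$. Hence $0<|\ka{L}_8|<0.32$.
\end{proof}

All the ingredients of Theorem \ref{thm:IntroSpectrum} are now in place.

\begin{theorem}\label{thm:spectrum}
We have $\Spec_q\cap[0,\infty)=[0,v_8]$. The full spectrum $\Spec_q$ is a closed interval which contains $0$ in its interior.
\end{theorem}
\begin{proof}
Let $I$ be the closure of $\mathcal C_q$ in $\R$. By Lemma \ref{lem:dilute}, $I$ is an interval. By Theorem \ref{thm:upper}, $I\subseteq(-\infty,v_8]$. By Theorem \ref{thm:VC},
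$$\lim_{N\to\infty}d_N(L_{m,a,b})=\frac{\vol(L_{m,a,b})}{c(L_{m,a,b})},$$
so Theorem \ref{thm:dense} gives $[0,v_8]\subseteq I$. By Lemma \ref{lem:small}, $I$ contains a negative number. Finally, a subset of $\R$ has the same limit points as its closure, and every point of the nondegenerate interval $I$ is a limit point of $I$. Therefore $\Spec_q=I$.
\end{proof}

\end{document}
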